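# Optimal Bounds on Strong Progress for Session-Typed Processes with Channel Passing and Servers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derakhshan and Pfenning proved strong progress for guarded asynchronous processes in the subsingleton fragment of session types. We extend their theorem to channel passing and replicated servers over tail-recursive types, and we determine how long a computation can last. If the types of a guarded program have rank $d$, all its runs are bounded by a fast-growing function $F_\alpha$ with $\alpha<\omega_{d+2}$. This is optimal for every $d$, so the extended theorem is independent of Peano arithmetic. Without servers the hierarchy collapses: we give an explicit multiply recursive bound for channel passing of any order.

## 1 Introduction

A *session type* is a protocol for the two ends of a channel [13]. When session types are read as propositions of intuitionistic linear logic [2], a well-typed configuration of processes never deadlocks. Recursion leaves room for another failure, since the processes may talk to each other forever. *Strong progress* excludes this too. Under asynchronous communication it says that a configuration eventually stops, either with no process left or with some process waiting for a message from outside.

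Derakhshan and Pfenning [7] proved strong progress for processes that satisfy a guard condition on the unfoldings of least and greatest fixed points. Their theorem concerns the subsingleton fragment: a process uses at most one channel, messages carry no channels, and there are no servers. It gives no bound on the number of steps.

In this paper we keep their guard condition and admit the connectives $\otimes$, $\multimap$ and $!$. Our one restriction is that types are *tail recursive*, meaning that recursion does not pass through the type of a transmitted channel or server. We prove strong progress for every scheduler, together with optimal bounds.

**A Hierarchy of Bounds.** The *rank* of a type counts the nesting of two constructs that can supply unboundedly many channels: servers, and channel passing inside a recursion. All types of [7] have rank $0$. Put $\omega_1=\omega$ and $\omega_{m+1}=\omega^{\omega_m}$. We show that $\omega_{d+2}$ is the least ordinal $\alpha$ for which the fast-growing function $F_\alpha$ eventually dominates the running time of every guarded program of rank $d$. For all ranks together, the least such ordinal is $\varepsilon_0$.

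**Contributions.** There are three main results.

1. We construct guarded programs that attain these running times (Theorem 7).
2. We prove strong progress with the matching upper bound (Theorem 11).
3. We show that channel passing alone never climbs the hierarchy. Without servers, a program of any rank stops within $F_{\omega^k}(O(n))$ steps from $n$ processes, for an explicit $k$ (Theorem 13).

**Other Related Work.** The guard condition comes from Fortier and Santocanale [10], and its synchronous reading is in [8]. Cut elimination for infinitary proofs was extended to the multiplicatives by Baelde, Doumane and Saurin [1] and to the exponentials by Saurin [16]; Curzi and Leigh [5] approach it through reducibility candidates. Ciccone and Padovani [3] derive fair termination for a linear $\pi$-calculus from cut elimination. These works make termination itself expected, but they do not give the bounds studied here.

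Curzi and Das [4] show that circular proofs with unrestricted positive fixed points represent the provably total functions of $\Pi^1_2\text{-}\mathsf{CA}_0$, which go far beyond $F_{\varepsilon_0}$. Their conference version also treats linear logic. Das [6] and Kuperberg, Pinault and Pous [15] study type level and contraction in circular versions of System T.

We borrow from [1] the idea of refuting an infinite computation by assigning truth values to what it visits. From [6] we borrow the method of obtaining bounds by formalization in a fragment of arithmetic. The iterators of Section 5 are classical (see [18]), and the large sets of the appendix are a variant of those of Ketonen and Solovay [14].

## 2 Session-typed processes

Session types follow the grammar
$$A,B ::= 1 \mid \oplus\{\ell:A_\ell\}_{\ell\in L} \mid \&\{\ell:A_\ell\}_{\ell\in L} \mid A\otimes B \mid A\multimap B \mid\ !A \mid t ,$$
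with $L$ finite. A finite signature defines each type variable as $t=^i_\mu A$ or $t=^i_\nu A$. The number $i\ge1$ is its *priority*. Variables of equal priority have the same polarity, $\mu$ or $\nu$.

The *type graph* has an edge from each type to each immediate subexpression, and from each variable to its definition. The edges from $A\otimes B$, $A\multimap B$ and $!A$ to $A$ are *payload edges*. Throughout the paper the signature is *tail recursive*: no cycle contains a payload edge.

The *depth* of a type is the greatest number of payload edges on a path from it. Its *rank* is defined in the same way, counting only payload edges whose source has the form $!A$ or lies on a cycle.

The judgment $\Gamma;\Delta\vdash P::(y:C)$ says that $P$ provides $C$ along $y$, using the channels in $\Delta$ and the shared servers in $\Gamma$. The rules are the usual ones. We omit $\Gamma$, which passes to all premises.

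| Process | Conclusion | Premises |
|---|---|---|
| $y\leftarrow x$ (forward) | $x{:}A\vdash y{:}A$ | none |
| $z\leftarrow P;Q$ (cut) | $\Delta,\Delta'\vdash y{:}C$ | $\Delta\vdash P::z{:}A$ and $\Delta',z{:}A\vdash Q::y{:}C$ |
| $\mathsf{close}\ y$ | $\cdot\vdash y{:}1$ | none |
| $\mathsf{wait}\ x;Q$ | $\Delta,x{:}1\vdash y{:}C$ | $\Delta\vdash Q::y{:}C$ |
| $y.k;P$ | $\Delta\vdash y{:}\oplus\{\ell{:}A_\ell\}$ | $\Delta\vdash P::y{:}A_k$ |
| $\mathsf{case}\ x\,(\ell\Rightarrow Q_\ell)$ | $\Delta,x{:}\oplus\{\ell{:}A_\ell\}\vdash y{:}C$ | $\Delta,x{:}A_\ell\vdash Q_\ell::y{:}C$ for all $\ell$ |
| $\mathsf{case}\ y\,(\ell\Rightarrow P_\ell)$ | $\Delta\vdash y{:}\&\{\ell{:}A_\ell\}$ | $\Delta\vdash P_\ell::y{:}A_\ell$ for all $\ell$ |
| $x.k;Q$ | $\Delta,x{:}\&\{\ell{:}A_\ell\}\vdash y{:}C$ | $\Delta,x{:}A_k\vdash Q::y{:}C$ |
| $\mathsf{send}\ y\,(z.P);Q$ | $\Delta,\Delta'\vdash y{:}A\otimes B$ | $\Delta\vdash P::z{:}A$ and $\Delta'\vdash Q::y{:}B$ |
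| $z\leftarrow\mathsf{recv}\ x;Q$ | $\Delta,x{:}A\otimes B\vdash y{:}C$ | $\Delta,z{:}A,x{:}B\vdash Q::y{:}C$ |
| $z\leftarrow\mathsf{recv}\ y;P$ | $\Delta\vdash y{:}A\multimap B$ | $\Delta,z{:}A\vdash P::y{:}B$ |
| $\mathsf{send}\ x\,(z.P);Q$ | $\Delta,\Delta',x{:}A\multimap B\vdash y{:}C$ | $\Delta\vdash P::z{:}A$ and $\Delta',x{:}B\vdash Q::y{:}C$ |
| $\mathsf{serve}\ y\,(z.P)$ | $\cdot\vdash y{:}\,!A$ | $\cdot\vdash P::z{:}A$ |
| $u\leftarrow\mathsf{recv}\ x;Q$ | $\Delta,x{:}\,!A\vdash y{:}C$ | $\Delta\vdash Q::y{:}C$, with $u{:}A$ added to $\Gamma$ |
| $z\leftarrow\mathsf{copy}\ u;Q$ | $\Delta\vdash y{:}C$, with $u{:}A\in\Gamma$ | $\Delta,z{:}A\vdash Q::y{:}C$ |

A type $t=^i_\mu A$ has the rules of $\oplus\{\mu_t:A\}$, and $t=^i_\nu A$ has those of $\&\{\nu_t:A\}$. The labels $\mu_t$ and $\nu_t$ are *unfoldings of priority $i$*.

A process may also be a call to a named definition, passing all its channels and any of its servers. A *program* $V$ is a finite set of mutually recursive, well-typed definitions. Its depth and rank are the greatest depth and rank of its types.

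## 3 A guard condition on typing derivations

The *program graph* has as vertices the nodes of the finite typing derivations of the definitions, called *program points*. Its edges lead from a conclusion to each premise, and from a call to the body called. The linear variables of a judgment are its *ends*. Along an edge, an end is *kept* if it occurs in the next judgment, up to the renaming of a call. Otherwise it is *dropped*.

**Definition 1 (Guard condition).** A program is *guarded* if every infinite path in its graph has an end such that:

- the end is kept from some point on;
- it carries infinitely many unfoldings;
- if $i$ is the least priority occurring infinitely often on it, it *receives* the unfoldings of priority $i$.

An end remains a provider or a client for as long as it is kept, so all unfoldings of one priority on it travel in the same direction. In the subsingleton fragment, the two possibilities for the end are the left $\mu$-traces and right $\nu$-traces of [7].

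From now on $V$ is guarded. It has $q$ program points, each with at most $w$ ends. The *height* of a program point is the greatest number of strongly connected components met by a path from it. Heights are positive and never increase along an edge.

**Lemma 2.** *At most one premise of a cut or a $\mathsf{send}$ has the height of the conclusion. The premise of a $\mathsf{serve}$ has smaller height than the conclusion.*

*Proof.* A premise of equal height has a path back to the conclusion. For $\mathsf{serve}$, repeating this cycle drops every end.

Suppose both premises of a cut or $\mathsf{send}$ have such paths. Each end goes to only one premise. So we can return to the conclusion forever, each time taking a premise that drops an oldest end. No end is kept forever on this path. ∎

Along a path, list the current ends in order of acquisition, ordering the initial ones arbitrarily. Let $\mathsf{Drop}_j$ be the event that the $j$-th end is dropped. Let $\mathsf{Unf}_{j,i}$ be the event that it carries an unfolding of priority $i$.

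**Lemma 3.** *Let a finite path be cut into at least $qw$ nonempty segments, so that each of these events occurs in every segment or in none. Then there are $j$ and $i$ such that:*

- *$\mathsf{Unf}_{j,i}$ occurs, and is a reception;*
- *no $\mathsf{Drop}_{j'}$ with $j'\le j$ occurs;*
- *no $\mathsf{Unf}_{j,i'}$ with $i'<i$ occurs.*

*Proof.* Let $b$ be least such that $\mathsf{Drop}_b$ occurs, or $w+1$ if there is none. Ends in places below $b$ stay there. An end in any other place is dropped or moves forward in each segment, and never gets below $b$. It is therefore dropped within $w$ segments.

Among the cut points numbered $0,w,\dots,qw$, two are at the same program point. Repeat the closed walk between them forever, and take the end and the priority $i$ given by Definition 1. Choose a late repetition in which this end is kept throughout and carries priority $i$ but nothing smaller. In the original occurrence of the walk, the corresponding end has a place $j<b$, since it survives. An event absent from the walk is absent from the whole path. ∎

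## 4 Asynchronous dynamics

We use a buffered semantics, as in [11]. A channel has a provider end and a client end, and $\bar e$ denotes the partner of the end $e$. Each end has a first-in first-out *inbox*. Positions in these queues play the role of the generations in [7].

A running process is a program point with ends and servers assigned to its variables; it *holds* those ends. A server is the premise of a $\mathsf{serve}$ with servers assigned to its shared variables. A *step* replaces one process by its *children*.

- A call becomes the body called. A cut creates a channel and becomes its two premises.
- Sending a label on $e$ appends it to the inbox of $\bar e$.
- A $\mathsf{send}$ on $e$ creates a channel, starts $P$ as its provider, appends the client end to the inbox of $\bar e$, and continues as $Q$.
- A $\mathsf{close}$ or $\mathsf{serve}$ sends a closing message or a new server, respectively. It has no children, and its channel is then *closed*.
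- A reception removes the first message of the inbox. It is blocked while the inbox is empty.
- A $\mathsf{copy}$ creates a channel. Its children are the continuation and a *copy*, which runs the code of the server as provider of that channel.
- A forwarder holding $e,e'$ disappears, and $\bar e,\bar e'$ become partners. The inbox of $e$ is appended to that of $\bar e'$, and the inbox of $e'$ to that of $\bar e$.

An *initial configuration* is a finite tree of processes with no shared variables and empty inboxes, joined by channels whose ends have equal types. An end held by no process is given to a separate *external vertex*, which never steps. A *run* is any sequence of steps. Let $\mathrm{time}_V(n)$ be the supremum of the lengths of runs from initial configurations with at most $n$ processes.

Each step preserves the usual typing invariant. An inbox contains only messages that the type of its end expects to receive, in that order. The two ends of an open channel have equal types once each is advanced through its inbox. In particular, *an end sends only when its own inbox is empty*.

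The *vertices* of a configuration are its processes and external vertices. A vertex *owns* the ends it holds and, recursively, the ends in the inboxes of ends it owns. Each open channel is an edge between the owners of its ends. It is *external* if one owner is external.

**Lemma 4 (Progress).** *This graph is always a tree. If no step is possible, then either no process is left or some process waits to receive on an external channel.*

*Proof.* A cut or $\mathsf{copy}$ splits a vertex into two, joined by a new edge. A $\mathsf{send}$ along an edge $x$ makes the same split, and then slides one endpoint of the new edge along $x$ to the recipient. A $\mathsf{close}$ or $\mathsf{serve}$ deletes a leaf. A forwarder has at most one nonempty inbox, and its step contracts an edge. Other steps leave the tree unchanged.

If no step is possible, each process points to an edge on which it waits. By the typing invariant, no two point to the same edge. Following the pointers from any process therefore leads to an external vertex. ∎

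**Lemma 5.** *There is a guarded program $V'$ without forwarders, of the same depth and rank as $V$, with $\mathrm{time}_V\le\mathrm{time}_{V'}$.*

*Proof.* Replace each forwarder of type $A$ by a call to a *copycat* $\mathsf{Id}_A$. A copycat receives a message on one end, repeats it on the other, and continues as the copycat of the continuation type, if there is one. It repeats a channel by sending a new channel, provided by a copycat that uses the received one. It repeats a server $u:B$ by sending the wrapper $\mathsf{serve}\ y\,(z'.\,z\leftarrow\mathsf{copy}\ u;\mathsf{Id}_B)$.

An infinite path through copycats follows a path in the type graph, so it eventually avoids payload edges. From then on both ends are kept, and each unfolding is received on one and sent on the other. Hence $V'$ is guarded.

Relate a configuration of $V$ to each configuration of $V'$ obtained from it by two changes: subdividing channels with waiting copycats whose inboxes are empty, and replacing occurrences of servers by iterated wrappers. Match each step by the same step, and a forwarding step by the call to $\mathsf{Id}_A$. Then run the invoked wrappers, and run the copycats until their inboxes are empty. This takes finitely many steps, because messages move in one direction along finite chains and copycats spawn copycats only at smaller depth. Messages arrive in their original order, with channels subdivided and servers wrapped. So the relation is restored, and each step is matched by at least one. ∎

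## 5 An example: counters and iterators

We now build guarded programs with very long runs. For ordinals below $\varepsilon_0$ put
$$F_0(x)=x+1,\qquad F_{\alpha+1}(x)=F_\alpha^{x+1}(x),\qquad F_\lambda(x)=F_{\lambda[x]}(x).$$
Here $(\gamma+\omega^{\beta+1})[x]=\gamma+\omega^\beta(x+1)$ and $(\gamma+\omega^\lambda)[x]=\gamma+\omega^{\lambda[x]}$, in Cantor normal form. Each $F_\alpha$ is increasing. For $2\le\alpha<\beta$, the function $F_\beta$ eventually dominates every composition of $F_\alpha$ and elementary functions [17].

Let $M_0=\mathbb N$, and let $M_{j+1}$ be the set of functions $M_j\to M_j$. For $j\ge1$, the *diagonal* of a sequence $(a_n)$ in $M_j$ maps successive arguments $b_{j-1},\dots,b_0$ to $a_{b_0}(b_{j-1})\cdots(b_0)$. Define $I_j\in M_{j+2}$ by $I_0(f)(x)=f^{x+1}(x)$ and, for $j\geq 1$, by letting $I_j(g)(a)$ be the diagonal of $(g^{n+1}(a))_n$.

**Lemma 6.** *Let $\alpha(0,k)=\omega^k$ and $\alpha(d+1,k)=\omega^{\alpha(d,k)}$. Then*
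$$I_{d+1}^k(I_d)(I_{d-1})\cdots(I_0)(F_0)=F_{\alpha(d,k)}.$$

*Proof.* Say that $F_\alpha\in M_1$ has *index* $\alpha$. For $j\ge1$, say that $g\in M_{j+1}$ has index $\beta$ if it maps elements of index $\alpha$ to elements of index $\alpha+\omega^\beta$, for all multiples $\alpha$ of $\omega^\beta$.

If $a_n\in M_j$ has index $\lambda[n]$ for every $n$, then the diagonal has index $\lambda$. For $j=1$ this is the definition of $F_\lambda$. The induction step is the equation $(\alpha+\omega^\lambda)[n]=\alpha+\omega^{\lambda[n]}$.

If $g$ has index $\beta$, and $a$ has an index $\alpha$ that is a multiple of $\omega^{\beta+1}$, then $g^{n+1}(a)$ has index $(\alpha+\omega^{\beta+1})[n]$. So $I_j(g)$ has index $\beta+1$ for $j\ge1$, and for $j=0$ this holds by definition. Thus every $I_j$ has index $0$, and $I_{d+1}^k(I_d)$ has index $k$. Each further application turns an index $\beta$ into $\omega^\beta$. ∎

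Take the types
$$\mathsf{ctr}=^1_\nu\&\{\mathit{inc}:\mathsf{ctr},\ \mathit{get}:\mathsf{num},\ \mathit{pop}:\mathsf{ctr}\},\qquad \mathsf{num}=^2_\mu\oplus\{s:\mathsf{num},\ z:\mathsf{ctr}\},$$
$$\mathsf{op}_0=\mathsf{ctr},\qquad \mathsf{op}_{j+1}=\ !(\mathsf{op}_j\multimap\mathsf{op}_j).$$
The type $\mathsf{op}_j$ has rank $j$. A *$j$-transformer* is a process $\mathsf{op}_j\vdash\mathsf{op}_j$, possibly with shared variables.

We write `L` and `R` for the used and provided ends, `id` for forwarding, and `P ▷ Q` for a cut or the resulting chain of processes. Every label is implicitly preceded by its unfolding. Brackets denote a separate definition for each 0-transformer `D`, with the shared variables of `D` as parameters.

```
Zero     = case R (inc ⇒ Zero | get ⇒ R.z; Zero | pop ⇒ Zero)
Cell     = case R (inc ⇒ Cell | get ⇒ R.s; L.get; Pass | pop ⇒ Cell)
Pass     = case L (s ⇒ R.s; Pass | z ⇒ R.z; Cell)

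Layer[D] = case R (inc ⇒ D ▷ Layer[D] | get ⇒ L.get; Rel[D] | pop ⇒ id)
Rel[D]   = case L (s ⇒ R.s; Rel[D] | z ⇒ R.z; Layer[D])
Push[D]  = case L (s ⇒ R.s; (Push[D] ▷ Rel[D]) | z ⇒ R.z; Layer[D])

Inc      = L.inc; id
Pop      = L.pop; id
Rep      = case L (s ⇒ Rep ▷ Inc  | z ⇒ Inc)
Fire     = case L (s ⇒ Fire ▷ Pop | z ⇒ Inc ▷ Pop)

J_0      = L.get; Rep
It_0[D]  = L.get; (Push[D] ▷ Fire)
```

For the higher levels we use four abbreviations.

- For a $j$-transformer `D`, the process `!D` provides $\mathsf{op}_{j+1}$. It serves the code that receives a channel and continues as `D`.
- For a server $a:\mathsf{op}_j\multimap\mathsf{op}_j$, the $j$-transformer `⟨a⟩` makes a copy of $a$, sends it a channel forwarding `L`, and forwards the copy to `R`. If $a$ was created by `!D`, then `⟨a⟩` reduces to `D`.
- `λa.P` receives a server $a$ on `L` and continues as `P`.
- `let a = P in Q` spawns `P`, receives a server $a$ from it, and continues as `Q`.

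For $j\ge1$ and a $j$-transformer `D`, define the following. The current values of $a_j,\dots,a_1$ are parameters of `Loop` and `Run`.

```
It_j[D] = λa_j. !(λa_{j-1}. !( ... λa_1. !(L.get; Loop) ... ))
Loop    = let a_j = !⟨a_j⟩ ▷ D in case L (s ⇒ Loop | z ⇒ Run)
Run     = let a_{j-1} = !⟨a_{j-1}⟩ ▷ ⟨a_j⟩ in ...
          let a_1 = !⟨a_1⟩ ▷ ⟨a_2⟩ in ⟨a_1⟩
J_j     = λa. !(It_{j-1}[⟨a⟩])
```

**Theorem 7.** *For every $d$ and every $\alpha<\omega_{d+2}$, there is a guarded program $V$ of rank $d$ with $\mathrm{time}_V(n)> F_\alpha(n)$ for all large $n$.*

*Proof.* **The definitions are guarded.** No cycle passes through a parameter `D`, and an infinite path eventually stays in one strongly connected component. If it visits `Zero`, `Cell` or `Layer[D]` infinitely often, it keeps `R` and receives priority 1 there. Otherwise it stays in one of `Pass`, `Rel`, `Push`, `Rep`, `Fire` and `Loop`. It then keeps `L`, on which it receives priority 2 and sends nothing.

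**Counters.** An *$f$-counter* is a family $(K_x)_{x\in\mathbb N}$ of chains providing $\mathsf{ctr}$ with two properties. On receiving $\mathit{inc}$, the chain $K_x$ can reduce to $K_{f(x)}$. On receiving $\mathit{get}$, it can send $s^xz$ and reduce to $K_x$. For example,
$$B_x=\mathtt{Zero}\triangleright\mathtt{Cell}^x\triangleright\mathtt{Layer}[\mathtt{Cell}]$$
is an $F_0$-counter.

A 0-transformer $D$ *represents* $g\in M_2$ if $K_x\triangleright D$ can reduce to $K_{g(f)(x)}$, for every $f$-counter and every $x$. A server $a$ represents whatever $\langle a\rangle$ does. For $j\ge1$, a $j$-transformer represents $g\in M_{j+2}$ if, given a server representing $b$, it can terminate having sent a server representing $g(b)$.

On input $s^xz$, the process `Rep` becomes $\mathtt{Inc}^{x+1}$. So $J_0$ represents $I_0$.

**Iteration.** We claim that if a $j$-transformer $D$ represents $g$, then $\mathtt{It}_j[D]$ represents $I_{j+1}(g)$.

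Let $j=0$. Appending $\mathtt{Layer}[D]$ to an $f$-counter gives a $g(f)$-counter, and $\mathit{pop}$ removes the layer. On input $s^xz$, the process $\mathtt{Push}[D]$ repeats that input and becomes $x+1$ layers. Hence $K_x\triangleright\mathtt{It}_0[D]$ reduces to
$$K_x\triangleright\mathtt{Layer}[D]^{x+1}\triangleright\mathtt{Inc}\triangleright\mathtt{Pop}^{x+1},$$
and then to $K_y$ with $y=g^{x+1}(f)(x)$, as required.

Let $j\ge1$. The process collects servers $a_j,\dots,a_1$ and asks its counter for $x$. Then `Loop` applies $D$ to $a_j$ exactly $x+1$ times, and `Run` applies the result to $a_{j-1},\dots,a_1$ and to the counter. This is the definition of $I_{j+1}(g)$, which proves the claim. It follows that each $J_j$ represents $I_j$.

**The program.** Let $E_d=\mathtt{It}_d[\cdots\mathtt{It}_d[J_d]\cdots]$, with $k$ applications of $\mathtt{It}_d$. For $j=d,\dots,1$ let
$$E_{j-1}=\mathtt{let}\ a=\ !J_{j-1}\triangleright E_j\ \mathtt{in}\ \langle a\rangle .$$
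The resulting program has rank $d$. By Lemma 6, the configuration $B_n\triangleright E_0$ of $n+3$ processes reduces to $B_y$ with $y=F_{\alpha(d,k)}(n)$. A step adds at most one process, so this takes at least $y-n-1$ steps. The ordinals $\alpha(d,k)$ are cofinal in $\omega_{d+2}$, so a large enough $k$ proves the theorem. ∎

## 6 The strong progress property

We prove termination in a fragment of arithmetic and read off the bound. Recall that $\mathrm I\Sigma_m$ is Peano arithmetic with induction restricted to $\Sigma_m$ formulas. Call a formula *$m$-simple* if it is a Boolean combination of $\Sigma_m$ formulas. We use two classical facts, for $m\ge1$.

**(A)** $\mathrm I\Sigma_m$ proves $\Sigma_m$-collection. For $m$-simple formulas it proves induction, the least number principle, and that every bounded set they define has a code [12, Chapter I].

**(B)** If $\mathrm I\Sigma_m$ proves $\forall x\exists y\,\varphi(x,y)$ with $\varphi\in\Sigma_1$, then for some $\alpha<\omega_m$ and all large $x$ there is a witness $y\le F_\alpha(x)$ (Parsons and Wainer; see [9]).

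As Kreisel observed, (B) survives the addition of true $\Pi_1$ axioms: given the axiom $\forall z\,\theta(z)$, apply it to $\varphi(x,y)\vee\neg\theta(y)$. Let $T$ be $\mathrm I\Sigma_{d+2}$ together with all true $\Pi_1$ sentences. Then $T$ contains Lemmas 2–4 and all the elementary facts about finite runs used below.

Fix a guarded program of rank $d$ without forwarders. The *canonical run* of a configuration always steps the oldest process that can step. Until the end of Lemma 10 we argue in $T$, and we assume that the canonical run of some initial configuration is infinite.

Number the messages of a channel $0,1,2,\dots$ in the order of its protocol. Those that are ever received form an initial segment. The *position* of an end is the number of messages it has sent or received so far.

We define a *value* $v(e,n)\in\{-1,0,1\}$ for the end $e$ at position $n$, by recursion on the depth of its type. First, every message sent on the channel of $e$ has a *weight* for $e$.

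- Labels and closing messages have weight $0$.
- A message carrying a channel has weight $v(e',0)$. Here $e'$ is the provider end of that channel if $e$ is the sender, and its client end otherwise.
- A message carrying a *faulty* server has weight $-1$ for the sender and $1$ for the receiver. Other servers have weight $0$.

A server is faulty if one of its copies *fails*. A copy fails if its end has value $-1$ at position $0$, or if that value is $0$ and the copy has infinitely many descendants.

A message is *decisive* if its weight for its sender is $-1$. To define $v(e,n)$, consider the messages numbered $n$ or higher that are ever received, at either end.

1. If one is decisive, $v(e,n)$ is the weight of the first such message.
2. Otherwise, if there are infinitely many, let $i$ be the least priority occurring infinitely often. Then $v(e,n)=1$ if $e$ receives the unfoldings of priority $i$, and $v(e,n)=-1$ if it sends them.
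3. Otherwise, $v(e,n)$ is the last nonzero weight, or $0$ if there is none.

**Lemma 8.** *If $e$ has a type of rank $r$ at position $n$, then $v(e,n)=s$ is expressed by an $(r+2)$-simple formula, and $v(e,n)$ is well defined.*

*Proof.* We use induction on depth, outside $T$.

Call a message *exceptional* if it carries a channel or a server and is sent at a type lying on no cycle. A channel passes each such type at most once. A channel carried by an exceptional message has rank at most $r$, and is a partial computable function of $e$ and that type. Substituting a partial computable function preserves simplicity, so the weight is $(r+2)$-simple. The copies of a server have rank at most $r-1$, and having infinitely many descendants is $\Pi_2$. So being faulty is $\Sigma_{r+2}$.

Any other message has weight $0$ or carries a channel of rank at most $r-1$. Its weight is $(r+1)$-simple.

Make a finite case distinction on the exceptional weights. In each case, collection shows that "the first decisive message has weight $s$" is $\Sigma_{r+2}$. The condition on priorities in clause 2 is 2-simple. In clause 3, quantify over the number of a message that is never received; the remaining search is bounded, which again gives $\Sigma_{r+2}$. The first and last messages required exist by (A). ∎

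The definition gives $v(\bar e,n)=-v(e,n)$, and $v(e,n)=0$ if message $n$ is never received. If message $n$ is sent and has weight $s$ for $e$, then
$$v(e,n)=\begin{cases}s&\text{if the message is decisive or }v(e,n+1)=0,\\ v(e,n+1)&\text{otherwise.}\end{cases}\tag{$*$}$$
For a received message, this follows by inspecting the three clauses. A message that is never received has weight $0$: nothing is received on a channel it carries, and a server it carries has no copies. So $(*)$ holds in that case too.

Evaluate the ends held by a process at their current positions. Call the process *bad* if both of the following hold:

- (i) none of its ends has value $1$, and none of its servers is faulty;
- (ii) one of its ends has value $-1$, or it has infinitely many descendants.

**Lemma 9.** *A bad process takes a step. If the step is a $\mathsf{serve}$, some copy of the new server is bad. Otherwise some child that runs a premise (or the body called) is bad. If the step sends a channel in a decisive message, the provider of that channel is bad.*

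*Proof.* If the process never steps, or if it executes $\mathsf{close}$, its ends have value $0$ and it has no children. This contradicts (ii). We go through the other steps using $(*)$.

*Serve.* There are no children, so the only end has value $-1$ and the server is faulty. A failing copy has the same servers as the process, and so is bad.

*Call, label or wait.* The values of the kept ends do not change, and a dropped end has value $0$. The child is bad.

*Receiving a server.* The end has value $0$ or $1$, hence $0$. So the server is not faulty, and the child is bad.

*Receiving a channel on $e$.* The weight $s$ is not $1$, since otherwise the message is decisive and $v(e,n)=1$. Then $v(e,n+1)\neq1$ as well. If $v(e,n)=-1$, then $s=-1$ or $v(e,n+1)=-1$. The child is bad.

*Cut.* If one of the new ends has value $-1$, its holder is bad. Otherwise both have value $0$, both children satisfy (i), and one inherits (ii).

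*Copy.* The copy does not fail. So either the new client end has value $-1$, or it has value $0$ and the copy has finitely many descendants. In both cases the continuation is bad.

*Sending a channel on $e$.* If $s=-1$, the provider of the new channel is bad. Otherwise the message is not decisive, so $v(e,n+1)\ne1$. If $v(e,n+1)=-1$, the continuation is bad. If $v(e,n+1)=0$, then $s=v(e,n)$, which forces both to be $0$. Both children then satisfy (i), and one inherits (ii). ∎

By Lemma 2, a process has at most one child that runs a premise (or the body called) of the same height. Call it the *heir*. The *line* of a process consists of the process and its successive heirs.

**Lemma 10.** *$T$ proves that every canonical run of the program is finite.*

*Proof.* We derive a contradiction from the infinite run.

By collection, some initial process has infinitely many descendants. Start there. While the current process holds an end of value $1$, move to the holder of its partner. That holder is a process, since external channels have value $0$. The partner has value $-1$, so the walk never turns back, and it stops because the configuration is a finite tree. It stops at a bad process. The walk exists in $T$, since the set of initial ends of value $1$ is coded, by (A).

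There are only a fixed number of heights, so we can choose a bad process of least height. By Lemmas 2 and 9, a bad process of this height has a bad heir. The statement "the $m$-th member of its line exists and is bad" is $(d+2)$-simple by Lemma 8. By induction, the line is infinite and consists of bad processes.

Consider the finitely many events $\mathsf{Drop}_j$ and $\mathsf{Unf}_{j,i}$ along the line. Pass the last occurrence of those that occur finitely often. Then take $qw$ consecutive nonempty segments, each containing all the others. This needs only a fixed number of choices and no induction. Lemma 3 gives an end $e$ that the line holds forever, from some position $n$ on, and that receives the least priority occurring on it infinitely often. In particular, all the infinitely many messages of its channel are received.

No message that the line sends on $e$ from position $n$ on is decisive. Such a message would carry a channel, whose provider would be bad by Lemma 9. That provider is not the heir, which keeps $e$, so it would have smaller height.

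Hence either clause 1 applies to a message that $e$ receives, or clause 2 applies. Both give $v(e,n)=1$, which contradicts (i). ∎

**Theorem 11 (Strong progress).** *Let $V$ be a guarded program of rank $d$.*

1. *Every run from an initial configuration is finite.*
2. *A maximal run ends with no process left, or with a process waiting to receive on an external channel.*
3. *For some $\alpha<\omega_{d+2}$, we have $\mathrm{time}_V(n)\le F_\alpha(n)$ for all large $n$.*

*For no $d$ can $\omega_{d+2}$ be replaced by a smaller ordinal.*

*Proof.* Part 2 is Lemma 4, and optimality is Theorem 7. For parts 1 and 3, Lemma 5 lets us assume that $V$ has no forwarders.

Up to renaming, the initial configurations with at most $n$ processes form a finite list, primitive recursive in $n$. By Lemma 10 and collection, $T$ proves that for every $n$ some $y$ bounds the lengths of all their canonical runs. By (B), we can take $y\le F_\alpha(n)$ for large $n$, with $\alpha<\omega_{d+2}$.

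Each process has at most one possible step. Steps of distinct processes do not disable each other, and they commute up to the choice of fresh names. By this diamond property, if one maximal run has length $y$ then no run is longer. ∎

**Corollary 12.** *Peano arithmetic does not prove that all guarded programs have strong progress. The theory $\mathrm I\Sigma_{d+2}$ does not prove it for all guarded programs of rank $d$.*

*Proof.* Guardedness is an inclusion between Büchi automata, so it is primitive recursive. Suppose $\mathrm I\Sigma_{d+2}$ proved the statement for rank $d$. By (B), a single $\alpha<\omega_{d+2}$ would satisfy $\mathrm{time}_V(n)\le F_\alpha(n)$ for all large $n$ and all guarded $V$ of rank $d$ with code at most $n$. This contradicts Theorem 7. A proof in Peano arithmetic is a proof in some $\mathrm I\Sigma_{d+2}$. ∎

The programs of Theorem 7 climb the hierarchy by using servers. A recursive channel can also supply unboundedly many channels, but that supply cannot be duplicated. Our last theorem shows that this difference removes the whole hierarchy.

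**Theorem 13.** *Let $V$ be a guarded program without $!$, of depth $\delta$ and any rank. Let $h$ be the greatest height in the program $V'$ of Lemma 5, and put*
$$D=\frac{(\delta+1)(\delta+2)}2,\qquad k=h+(2\delta+7)\sum_{r<h}D^r .$$
*Then $\mathrm{time}_V(n)\le F_{\omega^k}(c'n)$ for all $n$, where $c'$ is polynomial in the size of $V$ and its signature.*

*Proof.* In a long run we select times between which all relevant processes and channels behave uniformly. The guard condition makes every active process depend on a neighbour. An induction on height shows that every active connected part of the tree depends on something outside it, which is absurd for the whole tree. The complete argument is in Appendix A. ∎

## 7 Conclusion

For tail-recursive session types, the guard condition of [7] yields strong progress in the presence of channel passing and replicated servers. The optimal bound is $\omega_{d+2}$ at rank $d$, and $\varepsilon_0$ overall. Without servers it is $\omega^\omega$ at every rank.

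One refinement remains open. The rank counts channel passing inside a recursion, and Theorem 13 shows that this is unnecessary when there are no servers. We do not know whether, in general, Theorem 11 holds with the rank replaced by the nesting depth of $!$ alone.

## A Appendix: strong progress without servers

We prove Theorem 13. By Lemma 5 we work with $V'$, which has neither servers nor forwarders. Let its priorities lie in $\{1,\dots,p\}$, let $q$ and $w$ refer to $V'$, and put $c=(p+2)qw$.

Fix a run of length $L$ from an initial configuration with $n_0$ vertices. Start a clock at time $cn_0$, and let the $s$-th step occur at the instant $c(n_0+s)-1$, leading to time $c(n_0+s)$. Nothing happens at other instants. At time $t$ there are then at most $t/c$ vertices and at most $t/c$ messages.

### A.1 Large sets

For a partial function $f$ on $\mathbb N$, put
$$G_0(f)(x)=f^{x+1}(x),\qquad G_{k+1}(f)(x)=G_k^{x+1}(f)(x).$$
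By induction on $k$, a defined value $G_k(f)(x)$ equals $f^m(x)$ for some $m>x$, and depends only on that part of the orbit of $x$.

For a finite set $X$ of times, let $f_X$ map each element to the next. Call $X$ *$k$-large* if $G_k(f_X)(\min X)$ is defined. The *gaps* of $X$ are the intervals $[x,f_X(x))$, and "during $X$" means between $\min X$ and $\max X$.

A $k$-large set $X$ has more than $\min X$ gaps, and a $(k+1)$-large set is $k$-large. By Lemma 6, the interval $[x,F_{\omega^k}(x)]$ is $k$-large.

An *event* is a set of instants. It is *uniform* on $X$ if it meets every gap or none.

**Lemma 14 (Thinning).** *Given a $(k+1)$-large set $X$ and at most $\min X$ events, there is a $k$-large $Y\subseteq X$ on which all of them are uniform.*

*Proof.* Put $f=f_X$. We show by induction on $m$ that, if $y=G_k^{m+1}(f)(x)$ is defined, then any $m$ events are uniform on some $k$-large subset of $X\cap[x,y]$.

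Let $g=G_k^m(f)$. The set $\{x,g(x),g^2(x),\dots,y\}$ is $k$-large. If every event meets all its gaps, we are done. Otherwise some event misses a gap $[z,g(z))$. Apply the induction hypothesis at $z$ to the other $m-1$ events. ∎

Two kinds of event are necessarily absent during $Y$ after such a thinning: an event with at most $\min X$ elements, and the first gap of $X$.

### A.2 Agents and regions

A vertex that has not stepped counts as its own descendant. An *agent* is a choice of a vertex at each time, each descending from the previous one. The owners of a fixed end form an agent. An agent is *active* on $X$ if it exists throughout $X$ and steps in every gap. The *depth* of a channel is the depth of the type it has when it first appears.

**Lemma 15.**

1. *Suppose an edge joins descendants of two distinct vertices of an earlier time. Then those vertices were joined at that time, by the same channel or by one of greater depth.*
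2. *If a step removes an edge from the path between two agents, it adds an edge of smaller depth to that path.*

*Proof.* Use the description of steps in the proof of Lemma 4. The edge created by a cut joins siblings, and a cut removes no edge from a path. The edge $z$ created by a $\mathsf{send}$ along $x$ joins descendants of the endpoints of $x$, and has smaller depth than $x$. The only edge that a $\mathsf{send}$ can remove from a path is $x$, and only if the new path uses $z$. This gives part 2, and part 1 follows by induction on time. ∎

A *region* $N$ on $X$ is given by an agent active on $X$, its *anchor*, and a connected set $R$ of vertices at time $\min X$ that contains the anchor. At time $t$, the set $N_t$ is the connected component of the anchor among the descendants of $R$. Regions have three properties.

- **(R1)** The ancestors of a vertex of $N$ lie in $N$, because ancestors of a connected set are connected, by Lemma 15(1). So an agent that leaves $N$ never returns, and $N$ restricts to a region on every large subset of $X$.
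- **(R2)** A neighbour of a vertex of $N_t$ lies in $N_t$ exactly when it descends from $R$. So if one end of an open channel stays owned in $N$, its partner is owned in $N$ always or never.
- **(R3)** A region that starts inside $N$, and whose anchor stays in $N$, stays inside $N$.

A region has *height at most $r$* if every process in it that steps during $X$ has height at most $r$.

An end $e$ is *won* on $X$ if:

- its channel is open throughout $X$, and the owner of $\bar e$ is active on $X$;
- for some $i$, the end $e$ receives an unfolding of priority $i$ in every gap, and neither end receives a smaller priority during $X$.

This property passes to subsets with at least two elements. The two ends of a channel cannot both be won, since a priority determines its direction. An *exit* of $N$ on $X$ is an end won on $X$ whose owner stays in $N$ and whose partner is owned outside $N$.

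**Lemma 16.** *If $X$ is $(m+1)$-large, there is an $m$-large $Y\subseteq X$ such that every line that starts at time $\min X$ and steps during $Y$ is active on $Y$.*

*Proof.* Thin by one event for the steps of each line, and by the event that some line ends. The last event has at most $\min X$ elements. ∎

**Lemma 17.** *An agent active on an $(m+3)$-large set holds an end that is won on some $m$-large subset.*

*Proof.* Thin by the events $\mathsf{Drop}_j$ and $\mathsf{Unf}_{j,i}$ of the agent, obtaining $X_1$. This set has more than $qw$ gaps, so Lemma 3 applies. It gives a priority $i$ and an end $e$, held from the second point of $X_1$ on. The end receives priority $i$ in every gap, and neither sends nor receives a smaller one.

Thin again by three events: the first gap of $X_1$, the closing of the channel of $e$, and the sending of a message to $e$. On the resulting set $X_2$ the first two are absent. The third meets every gap. Otherwise the more than $\min X_2$ messages that $e$ receives would all have been in its inbox at time $\min X_2$. So the channel is open and the owner of $\bar e$ is active.

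When $\bar e$ sends in the first gap of $X_2$, its inbox is empty. Whatever it receives later during $X_2$ was therefore sent by $e$ during $X_2$, and is not an unfolding of priority less than $i$. A third thinning removes the first gap of $X_2$. ∎

### A.3 Every region has an exit

Put $K_0=0$ and $K_r=DK_{r-1}+2\delta+7$.

**Lemma 18.** *A region of height at most $r$ on an $(m+K_r)$-large set has an exit on some $m$-large subset.*

*Proof.* We use induction on $r$, for all $m$. The case $r=0$ is vacuous, because the anchor steps. Let $r\ge1$ and write $K=K_{r-1}$.

A set $\mathcal A$ of distinct active agents *covers* a region $N$ of height at most $r$ if its members take all the steps of height $r$ in $N$. Removing the channel of an end $e$ splits the tree into the *near side*, which contains the owner of $e$, and the *far side*.

**Claim 1.** *Let $\mathcal A$ cover $N$ on an $(m+(j+1)K)$-large set $X$. Let $e$ be won on $X$ and owned in $N$ throughout, with a channel of depth at most $j$. Suppose all members of $\mathcal A$ stay on the near side of $e$. Then $N$ has an exit on an $m$-large subset.*

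We use induction on $j$. If $\bar e$ is owned outside $N$, then $e$ is an exit. Otherwise let $N'$ be the region anchored at the owner of $\bar e$ and starting from the part of $N$ on the far side of $e$.

By (R3), $N'$ stays inside $N$. It also stays on the far side, since it is connected and never contains the owner of $e$. So it contains no member of $\mathcal A$, and has height at most $r-1$. By the main induction hypothesis, $N'$ has an exit $e'$ on an $(m+jK)$-large set. If $\bar e'$ is owned outside $N$, we are done.

Otherwise, by (R1) and (R2), the owner of $\bar e'$ descends from the near side of $e$. By Lemma 15(1), the channel of $e'$ is that of $e$ or has smaller depth. The first case would give $e'=\bar e$, which is impossible because $e$ is won. So the depth is smaller, and $j>0$.

The near side of $e$, the channel of $e$, and $N'$ form a connected subgraph that avoids the channel of $e'$. So all members of $\mathcal A$ stay on the near side of $e'$. The induction hypothesis for $j-1$ proves the claim.

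Now put $E_{\delta+1}=4+(\delta+1)K$, and $E_j=E_{j+1}+2+jK$ for $0\le j\le\delta$.

**Claim 2.** *Let $\mathcal A$ cover $N$ on an $(m+E_j)$-large set. Suppose the subtree spanned by $\mathcal A$ never has an edge of depth less than $j$. Then $N$ has an exit on an $m$-large subset.*

We use downward induction on $j$. Call two members of $\mathcal A$ *equivalent* at a given time if all edges between them have depth greater than $j$. By Lemma 15(2), this partition can only become finer.

Thin by two events: the partition changes, and a member leaves $N$. Each has at most $|\mathcal A|$ elements, so both are absent during the resulting set $X_1$. Discard the members outside $N$.

If no member remains, $N$ has height at most $r-1$ on $X_1$, and the main induction hypothesis applies. If one remains, apply Lemma 17 to it, and then Claim 1 with depth $\delta$. Either way, the total loss of largeness is at most $E_{\delta+1}$. These are the only cases when $j=\delta+1$.

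Otherwise, let $S$ be the set of edges of depth $j$ in the spanned subtree at time $\min X_1$. Each lies on a path between two members. By Lemma 15(2) and our hypothesis, it stays on every such path throughout $X_1$.

Thin by $p+2$ events for each channel of $S$: the reception of each priority, and the steps of each of its two owners. Call the result $X_2$. By uniformity, an end of a channel in $S$ that is won on a subset of $X_2$ is won on $X_2$.

At time $\min X_2$, delete $S$ from $N$. Start in a component containing a member of $\mathcal A$. While the current component owns an end in $S$ that is won on $X_2$, cross that channel. The walk never turns back, so it stops in a component $R'$ that owns no such end.

Let $N'$ be the region on $X_2$ that starts from $R'$. Its anchor is the initial member if the walk made no move, and otherwise the owner of the partner of the last won end. In both cases the anchor is active and stays in the spanned subtree. That subtree lies in $N$, so $N'$ stays inside $N$ by (R3).

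The members of $\mathcal A$ in $R'$ cover $N'$. They are equivalent throughout, since inequivalent members are separated by an edge of $S$. By the induction hypothesis for $j+1$, the region $N'$ has an exit $e'$ on an $(m+jK)$-large set. If $\bar e'$ is owned outside $N$, we are done.

Otherwise, by (R1), (R2) and Lemma 15(1), the channel of $e'$ is in $S$ or has depth less than $j$. The first case contradicts the choice of $R'$. In the second case the channel is not an edge of the spanned subtree. That subtree meets $N'$ in the anchor, so all members of $\mathcal A$ stay on the near side of $e'$. Claim 1 with depth $j-1$ completes the proof of Claim 2.

To finish, apply Lemma 16 to the set given in the statement. Every process of height $r$ that steps in $N$ belongs to a line that starts in $N$ at the least element of that set. Indeed, its ancestors lie in $N$ by (R1), and they have height both at least $r$ and at most $r$. So on the thinned set, the active lines of height $r$ cover $N$. Claim 2 applies with $j=0$, and the total loss of largeness is
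$$1+E_0=2\delta+7+DK=K_r .\qquad∎$$

### A.4 Proof of Theorem 13

We have $k=h+K_h$. Suppose that $L\ge F_{\omega^k}(cn_0)$. Then the $k$-large interval $[cn_0,F_{\omega^k}(cn_0)]$ consists of times of the run. Every large subset of it spans more than $c$ instants, so some process steps during it.

Apply Lemma 16 repeatedly. Each application either yields an active agent or lowers the greatest height of a stepping process, since a stepping process of greatest height lies on one of the lines considered. After at most $h$ applications we have an agent active on a $K_h$-large set.

With this anchor, the whole tree is a region of height at most $h$. By Lemma 18 it has an exit. This is impossible, since no vertex lies outside it.

Hence $L<F_{\omega^k}(cn_0)$. An initial configuration with $n\geq 1$ processes has $n_0\le(w+1)n$ vertices, so the theorem holds with $c'=c(w+1)$. ∎
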